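\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shJ}{\mathcal{J}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\foq}{\mathfrak{q}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ACl}{\operatorname{ACl}}
\newcommand{\Pic}{\operatorname{Pic}}
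\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ra}{\rightarrow}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The affine class group under regular extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The affine class group of a normal domain vanishes when all hypersurfaces
have affine complement. We prove that its vanishing ascends along regular
extensions with geometrically connected fibers and a finite quasi-section,
with no assumption on divisor class groups. We deduce ascent to products with
smooth varieties and to power series rings over excellent domains.
Examples show that the quasi-section is needed, that the group itself is not
preserved, and that ascent to power series fails for a non-excellent
factorial domain.
\end{abstract}

\maketitle

\noindent
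Mathematics Subject Classification: 13C20; 13F25; 14C20; 32E10

%===========================================================
\section*{Introduction}

Let $X$ be the affine cone over a smooth plane cubic, and let $C$ be an affine
open part of the cubic. The cone over the diagonal is a hypersurface in
$X\times C$ whose class does not come from the two factors.
Nevertheless all hypersurfaces of $X\times C$ have affine complement,
as do those of $X$.

Brenner \cite{brenner} attached to a normal noetherian domain $A$ a quotient
$\ACl A$ of the divisor class group, the \emph{affine class group}, which is
zero exactly when all hypersurfaces in $\Spec A$ have affine complement.
Its vanishing descends along every faithfully flat extension $A\ra B$.
It is known to ascend in two situations, both going back to his thesis
\cite{thesis}.
\par\smallskip\noindent
-The map $\Cl A\ra \Cl B$ is surjective. Then even $\ACl A=\ACl B$
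\cite[Theorem 2.4]{brenner}. This covers $A[T]$, and it covers $A[[T]]$ when
$A$ has discrete divisor class group.
\par\smallskip\noindent
-$\Spec B$ is the product of a normal surface $\Spec A$ with a smooth curve
over an algebraically closed field \cite[Theorem 3.10]{brenner}.
\par\smallskip

We know of no later extension of these results. Here we prove ascent with no
hypothesis on class groups or on dimension. Our main result
(Theorem \ref{main}) is the following. \emph{Let $A\ra B$ be a regular
homomorphism of normal noetherian domains with geometrically connected fibers,
and suppose that $\Spec B$ contains a closed subscheme which is finite and
surjective over $\Spec A$. Then $\ACl A=0$ if and only if $\ACl B=0$.}
Unlike \cite[Theorem 2.4]{brenner}, this needs regular fibers and speaks only
of vanishing. We shall see that both restrictions are unavoidable.

In the first section we give a numerical criterion for affineness, and in the
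second a moving lemma for quasi-sections. The main theorem is proved in the
third section, together with a version for henselian rings.

The fourth section contains the applications. Vanishing passes from an affine
variety to its product with any smooth affine variety (Cor.\ \ref{product}),
and from $A$ to $A[[T_1,\ldots,T_n]]$ whenever $A$ is analytically normal,
for instance excellent (Theorem \ref{powerseries}). Moreover, the complement
of an analytic hypersurface in the product of a normal Stein surface with a
Stein manifold is Stein (Cor.\ \ref{stein}). This extends a theorem of Simha
\cite{simha} and answers \cite[Problem 2.12]{brenner}.

In section five we disprove the three natural strengthenings. Ascent fails for
smooth extensions with connected fibers in general (Prop.\ \ref{noquasi}).
The groups $\ACl X$ and $\ACl(X\times C)$ need not be isomorphic for a smooth
curve $C$, and they need not be finitely generated (Prop.\ \ref{changes});
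this answers \cite[Problems 3.11 and 5.4]{brenner} in the negative.
Finally there is a factorial local domain with $\ACl A[[T]]\neq 0$
(Theorem \ref{bad}). So \cite[Problem 2.14]{brenner}, which asks whether
vanishing passes to $A[[T]]$, has a positive answer for excellent rings and a
negative one in general.

%===========================================================
\section{A criterion for affineness}

Schemes are noetherian and separated, and divisors are Weil divisors.
Following \cite{brenner}, a divisor class on a normal affine scheme is
\emph{coaffine} if all its effective members have affine complement.
It is \emph{strongly coaffine} if all its integral multiples are coaffine, and
\emph{affine trivial} if adding it preserves strong coaffineness.
The group $\ACl$ is $\Cl$ modulo the affine trivial classes.

We call an open subset \emph{big} if it contains all points of codimension at
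most one. An effective divisor $D$ on $V$ has \emph{affine complement at}
$v\in V$ if its complement in $\Spec\O_{V,v}$ is affine. We use three standard
facts.
\par\smallskip\noindent
(A) Affineness of an open subset of an affine scheme can be checked on the
local rings at closed points, and after a faithfully flat affine base change.
\par\smallskip\noindent
(B) The components of the complement of an affine open subset have codimension
at most one \cite[IV, 21.12.7]{EGA}. So an affine open subset which agrees
with the complement of a hypersurface on a big open subset equals this
complement.
\par\smallskip\noindent
(C) Under a flat homomorphism $A\ra B$ of normal noetherian domains, coaffine
classes pull back to coaffine classes, and the converse holds in the
faithfully flat case \cite[Lemma 2.3]{brenner}.
\par\smallskip

In particular $\ACl A=0$ passes to localizations and descends along faithfully
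flat maps.

Let $Y$ be projective over a noetherian ring, with ample sheaf $\O_Y(1)$.
An invertible sheaf $\shG$ is \emph{nef} if it has nonnegative degree on all
curves in the fibers over closed points. The vanishing theorem of Fujita
\cite{fujita}, in the form due to Keeler \cite[Theorem 1.5]{keeler}, provides
an $m_0$ such that $H^q(Y,\O_Y(m)\otimes\shG)=0$ for all $q>0$, all
$m\geq m_0$ and all nef $\shG$. The next statement is modelled on Goodman's
description of affine open sets by ample divisors on a blow-up \cite{goodman}.
Over an affine base, nef is enough.

\begin{proposition}\label{criterion}
Let $X$ be affine, $U\subseteq X$ open, and $\pi:Y\ra X$ projective and
surjective. Suppose that $\pi^{-1}(U)$ is the non-vanishing locus of a section
of a nef invertible sheaf $\shG$. Then $U$ is affine.
\end{proposition}
\proof
The hypothesis passes to closed subschemes of $X$. By noetherian induction we
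may assume that $U$ meets every proper closed subscheme in an affine set.
Then a coherent sheaf killed by a nonzero ideal has no higher cohomology on
$U$. By Serre's criterion this settles the case where $X$ is not integral.

Let $X$ be integral. For large $m$ the sheaf $\shH=\pi_*\O_Y(m)$ has positive
rank, the higher direct images of $\O_Y(m)$ vanish, and for $q>0$
$$H^q(U,\shH)=H^q(\pi^{-1}(U),\O_Y(m))
=\varinjlim_n H^q(Y,\O_Y(m)\otimes\shG^n)=0\,.$$
Every coherent sheaf $\shF$ on $X$ admits a map
$\varphi:\shH^{\oplus r}\ra\shF$ with torsion cokernel. Let $q>0$ and suppose
that $H^{q+1}(U,-)$ vanishes on coherent sheaves. Applying this to the kernel
of $\varphi$ gives $H^q(U,\operatorname{im}\varphi)=0$, hence
$H^q(U,\shF)=0$. Descending induction on $q$ and Serre's criterion finish the
proof.
\qed

%===========================================================
\section{Quasi-sections}

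Let $A$ be a normal noetherian domain, $X=\Spec A$, and let $V\ra X$ be
regular, that is, flat with geometrically regular fibers.
Then $V$ is regular at all points lying over points of codimension at most
one. So for a divisor $D$ on $V$, the finitely many generic points of the
non-Cartier locus lie over points of codimension at least two.
Hence $D$ is Cartier on $V_W=V\times_XW$ for some big open $W\subseteq X$.

\begin{definition}
A \emph{quasi-section} is an $X$-morphism $\sigma:X'=\Spec A'\ra V$, where
$A'\neq0$ is a finite torsion free $A$-algebra.
Given $D$, choose a big open $W$ over which $X'$ is flat and $D$ is Cartier.
The norm of $\sigma^*\O(D)$ from $X'_W$ to $W$ defines a class
$\Nm_\sigma(D)\in\Cl A$.
\end{definition}

A quasi-section exists if and only if $V$ has a closed subscheme which is
finite and surjective over $X$; compare \cite{gll}.
We shall move a quasi-section into general position, changing its norm only by
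a positive factor. The tool is a finite map to the affine line, of the kind
used in purity theorems \cite{op}; the stabilization argument that produces it
is Zariski's \cite{zariski}. A subscript $0$ denotes the closed fiber.

\begin{lemma}\label{line}
Let $R$ be a noetherian local ring with infinite residue field $k$.
Let $V$ be a smooth $R$-scheme with a section $\sigma$, with $V_0$ irreducible
of dimension $n>0$, and let $V^\circ\subseteq V_0$ be open and non-empty.
Then there are a smooth relative curve $C\subseteq V$ containing $\sigma$ and
a finite flat morphism $\phi:C\ra\AA^1_R$ such that $\phi^{-1}(0)=e\sigma$ for
some $e>0$, and $C_0-V^\circ$ is finite.
\end{lemma}
\proof
Choose an affine neighborhood $V'$ of $\sigma$ and an \'etale map
$V'\ra\AA^n_R$ sending $\sigma$ to the origin.
The image of $V'_0-V^\circ$ is not dense in $\AA^n_k$, so some line through the
origin meets it in a finite set. Lift it to a line through the origin of
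$\AA^n_R$, and let $C'$ be the preimage. This is an affine curve, \'etale over
$\AA^1_R$, which contains $\sigma$, and $C'_0-V^\circ$ is finite.

By Zariski's main theorem $C'$ is open in a scheme $\overline C$ finite over
$\PP^1_R$, on which $\sigma$ is a Cartier divisor.
Let $\shI$ be an ideal sheaf defining $\overline C-C'$. The sequences
$$0\ra\shI((e-1)\sigma)\ra\shI(e\sigma)\ra\O(e\sigma)|_\sigma\ra0$$
give a chain of surjections between the finite $R$-modules
$H^1(\overline C,\shI(e\sigma))$. These are eventually bijective.
So for large $e$ some section $h$ of $\shI(e\sigma)$ generates $\O(e\sigma)$
along $\sigma$.

The canonical section $1$ of $\O(e\sigma)$ and $h$ have no common zero, so they
define a map $\overline C\ra\PP^1_R$.
The set $C=\{h\neq0\}\subseteq C'$ is affine, and $\phi=1/h:C\ra\AA^1_R$ is
proper, hence finite. It is flat by the fiberwise criterion, and
$\phi^{-1}(0)=e\sigma$.
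\qed

\begin{proposition}\label{moving}
Suppose that $A$ is strictly henselian and that $V\ra X$ is smooth with
geometrically connected fibers of positive dimension.
Let $\sigma:X'\ra V$ be a quasi-section and let $V^\circ\subseteq V_0$ be open
and non-empty. Then there are a finite flat surjection $Z\ra X'$ and a
quasi-section $\tau:Z\ra V$ with $\tau(Z_0)\subseteq V^\circ$ and
$\Nm_\tau=e\Nm_\sigma$ for some $e>0$.
\end{proposition}
\proof
The scheme $X'$ is a disjoint union of local schemes. Apply \ref{line} to the
section of $V\times_XX'$ over each of them, and replace the resulting
functions by powers so that $e$ is the same for all.
We get $C\subseteq V\times_XX'$ and $\phi:C\ra\AA^1_{X'}$.
The residue field of $A$ is infinite, so for a suitable $a\in A$ the closed
fiber of $Z=\phi^{-1}(a)$ maps into $V^\circ$.

Let $\shL$ be invertible on $V_W$, where $W$ is big and $X'$ is flat over $W$.
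The norm of $\shL|_{C_W}$ along $C_W\ra\AA^1_W$ comes from $W$, since $W$ is
normal. So its restrictions to $a$ and to $0$ are isomorphic. The first is
$\Nm_\tau(\shL)$. The second is $e\Nm_\sigma(\shL)$, as one sees by filtering
$\O_{e\sigma}$ by the powers of the ideal of $\sigma$.
\qed

%===========================================================
\section{Regular extensions}

We begin with the smooth case. Flattening takes over the role played by the
closure of a graph in \cite[\S3]{brenner}. The construction in the last step
imitates the maximum of finitely many plurisubharmonic functions.

\begin{proposition}\label{core}
Let $A$ be a strictly henselian normal noetherian local domain and
$X=\Spec A$. Let $V$ be a quasi-affine smooth $X$-scheme with geometrically
connected fibers and a quasi-section $\sigma:X'\ra V$.
Let $D$ be an effective divisor on $V$ such that all positive multiples of
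$\Nm_\sigma(D)$ are coaffine.
Then $D$ has affine complement at every point of $V_0$.
\end{proposition}
\proof
\emph{Step 1: a reduction.}
Choose a big open $W\subseteq X$ over which $X'$ is flat and $D$ is Cartier.
Let $s$ be the canonical section of $\O(D)$ on $V_W$, and let
$s_1,\ldots,s_r$ be global sections generating this sheaf.
Then $s+\sum u_js_j$ defines a divisor on $V\times\AA^r$, whose norm along
$(\sigma,0)$ is $\Nm_\sigma(D)$. If it has affine complement at $(v,0)$, then
$D$ has affine complement at $v$: restrict to $u=0$ and use (B).
The new section vanishes identically on no fiber over $W$.
So we may assume that $\dim V_0>0$ and that $D_W$ is a relative Cartier
divisor over $W$. We regard $D$ as the schematic closure of $D_W$.

\emph{Step 2: flattening.}
By the flattening theorem \cite[I, 5.2.2]{rg} there is a blow-up
$\pi:Y\ra X$ with center outside $W$ such that the strict transforms
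$\tilde D\subseteq V_Y$ of $D$ and $Y'$ of $X'$ are flat over $Y$.
The map $\tilde D\ra D$ is proper and dominant, hence surjective.
Since $X$ is normal, the fibers of $\pi$ are geometrically connected and
$X'\ra X$ is universally open \cite[IV, 14.4.4]{EGA}.
The latter shows that $Y'\ra X'\times_XY$ is surjective.

We claim that $\tilde D$ is a relative Cartier divisor over $Y$. By flatness
it suffices to show that its fibers are Cartier divisors.
For $y\in Y-W$ choose a discrete valuation ring $R$ of the function field
dominating $\O_{Y,y}$. Then $\tilde D_R$ is flat over $R$, so it is the
closure of its generic fiber in the regular scheme $V_R$.
Hence it is a Cartier divisor not containing the special fiber.
Thus $\tilde D_y$ is a Cartier divisor after a field extension, and the claim
follows.

Let $k$ be the residue field of $A$. For a smooth connected projective curve
$\Gamma$ over $\bar k$ mapping to $Y_0$, let $\xi(\Gamma)$ be the degree of
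$\O(\tilde D)$ on $\Gamma\times\{v\}$, where $v\in V_0(\bar k)$.
It does not depend on $v$, because $V_0$ is geometrically connected.

\emph{Step 3: norms.}
Let $y\in Y$ be a closed point. Let $\Sigma$ consist of $y$ and of one closed
point on each irreducible component of $Y-W$.
Apply \ref{moving}, where $V^\circ$ is the complement of the images of the
$\tilde D_{y'}$, $y'\in\Sigma$. We get $\tau:Z\ra V$.
The scheme $\tilde Z=Z\times_{X'}Y'$ is finite and flat over $Y$, say of
degree $d$. It surjects onto $Z\times_XY$ and maps to $V_Y$.
The norm from $\tilde Z$ to $Y$ of the canonical section of $\O(\tilde D)$
vanishes exactly on the image of $Z\times_V\tilde D$.
It therefore defines an effective Cartier divisor $\tilde N$ on $Y$ which
misses $\Sigma$. Each reduced component of $\tilde Z\times_Y\Gamma$ lies over
a single point of $V_0(\bar k)$, so
\begin{equation}\label{degree}
\deg_\Gamma\O(\tilde N)=d\,\xi(\Gamma)\,.
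\end{equation}

The divisor $\tilde N$ contains no component of $Y-W$. By the principal ideal
theorem all its generic points lie in $W$.
Hence $N=\pi(\tilde N)$ is the support of an effective divisor of class
$\Nm_\tau(D)=e\Nm_\sigma(D)$, and so $X-N$ is affine.
Note also that $N$ is the image of $\tau^{-1}(D)$ in $X$.

Letting $y$ vary, we find finitely many such data $Z_i,d_i,\tilde N_i,N_i$
with $\bigcap_i\tilde N_i=\emptyset$.

\emph{Step 4: supports.}
Let $F\subseteq X$ be the set of points $x$ with $V_x\subseteq D$.
It is closed, since $V\ra X$ is open, and it lies in every $N_i$. We claim:
\begin{equation}\label{support}
\text{over $X-F$, the set $\tilde D$ is the preimage of $D$, and
$\tilde N_i=\pi^{-1}(N_i)$.}
\end{equation}
Let $x$ be a geometric point of $X-F$ and let $Y_1$ be an irreducible
component of $Y_x$. The trace of $\tilde D$ on $Y_1\times V_x$ has pure
codimension one and lies in $Y_1\times D_x$, where $D_x\neq V_x$.
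So it equals $Y_1\times D_1$ for a union $D_1$ of components of $D_x$.
Two components of $Y_x$ which meet give the same $D_1$.
As $Y_x$ is connected and $\tilde D\ra D$ is surjective, we have $D_1=D_x$
for all of them. This proves the first assertion, and the second follows from
the descriptions of $\tilde N_i$ and $N_i$ as images.

\emph{Step 5: a nef divisor.}
Since $X-N_i$ is affine, there are finitely many $a_{ij}\in A$ vanishing on
$N_i$ and functions $f_{ij}$ regular on $X-N_i$ with $\sum_ja_{ij}f_{ij}=1$.
We include the function $1$ among the $f_{ij}$ for each $i$.
For $m>0$ divisible by all $d_i$ consider the fractional ideal
$$\shJ=\sum_{i,j}f_{ij}\,\O_Y\bigl(-\tfrac m{d_i}\tilde N_i\bigr)\,.$$
It contains $\O_Y$, because $\bigcap\tilde N_i=\emptyset$.
By (\ref{support}) we may take $m$ so large that $\shJ=\O_Y$ over $X-F$.
On the blow-up $Y^+\ra Y$ of $\shJ$ we have $\shJ\O_{Y^+}=\O(E)$, with an
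effective Cartier divisor $E$ lying over $F$.

The support of $E$ is the whole preimage of $F$. Indeed, let $y\in Y^+-E$ lie
over $F$, and choose $i$ such that $y$ does not map into $\tilde N_i$.
Then all $f_{ij}$ are regular at $y$, and all $a_{ij}$ vanish at $y$ because
$F\subseteq N_i$. This contradicts $\sum_ja_{ij}f_{ij}=1$.
In view of (\ref{support}), the support of the effective Cartier divisor
$$G=m\tilde D+E\qquad\text{on }Y^+\times_XV$$
is therefore exactly the preimage of $D$.

The sheaf $\O(E)$ is a quotient of a direct sum of pull-backs of the sheaves
$\O(-\frac m{d_i}\tilde N_i)$. On a curve $\Gamma$ mapping to $Y^+_0$, some
summand maps nontrivially, so $\deg_\Gamma\O(E)\geq-m\xi(\Gamma)$ by
(\ref{degree}). Hence, for every closed point $v\in V_0$, the sheaf $\O(G)$ is
nef on $Y^+\times_X\Spec\O_{V,v}$.
By \ref{criterion}, $D$ has affine complement at $v$. The other points of
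$V_0$ follow by localization.
\qed

\begin{proposition}\label{local}
Let $A\ra B$ be a regular homomorphism of normal noetherian domains, where $A$
is local with residue field $k$ and $\Spec(B\otimes_Ak)$ is geometrically
connected over $k$. Let $D$ be an effective divisor on $\Spec B$.
Suppose that one of the following holds.
\begin{enumerate}
\item
There is a quasi-section $\sigma$ such that all positive multiples of
$\Nm_\sigma(D)$ are coaffine.
\item
$A$ is henselian and $\ACl A=0$.
\end{enumerate}
Then $D$ has affine complement at every point of the closed fiber.
\end{proposition}
\proof
Let $D$ be Cartier over the big open $W\subseteq\Spec A$.
By Popescu's theorem \cite[Tag 07GC]{stacks}, $B$ is a filtered colimit of
smooth $A$-algebras. So there are a connected smooth affine $A$-scheme $V$,
an $A$-morphism $\Spec B\ra V$ and an effective divisor $D_V$ on $V$ which,
over $W$, is Cartier and pulls back to $D$.
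The closed fiber of $\Spec B$ maps into one connected component $V^*$ of
$V_0$, and $V^*$ is geometrically connected \cite[IV, 4.5.13]{EGA}.
By (B) it suffices to show that $D_V$ has affine complement at all points of
$V^*$.

In both cases $V$ has a quasi-section $\sigma$ whose closed fiber maps to
$V^*$ and for which all positive multiples of $\Nm_\sigma(D_V)$ are coaffine.
In case (i) take the given one. In case (ii) lift a closed point of $V^*$ with
separable residue field to a finite \'etale $A$-algebra.

By (A) and (C) we may pass to the strict henselization of $A$. Then $V$ has a
section through $V^*$. The connected components of the fibers which meet this
section are geometrically connected, and their union $V'$ is open
\cite[IV, 15.6.5]{EGA}. Its closed fiber is $V^*$, so $\sigma$ factors
through $V'$. Now apply \ref{core} to $V'$.
\qed

\begin{theorem}\label{main}
Let $A\ra B$ be a regular homomorphism of normal noetherian domains with
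geometrically connected fibers. Suppose that it has a quasi-section, or merely
that it has one over every localization $A_\fop$.
Then $\ACl A=0$ if and only if $\ACl B=0$.
\end{theorem}
\proof
The homomorphism is faithfully flat, which gives descent. If $\ACl A=0$, then
every class on every $A_\fop$ is coaffine. By \ref{local}(i), every effective
divisor on $\Spec B$ has affine complement at every point. Now use (A).
\qed
\medskip

Over a henselian base no quasi-section has to be assumed.

\begin{theorem}\label{hensel}
Let $A\ra B$ be a regular local homomorphism of normal noetherian local
domains. Suppose that $A$ is henselian and that its residue field is separably
closed in that of $B$. Then $\ACl A=0$ if and only if $\ACl B=0$.
In particular, for an excellent henselian normal local domain, $\ACl A=0$ is
equivalent to $\ACl\hat A=0$.
\end{theorem}
\proof
The closed fiber is connected and has a geometrically connected point, so it
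is geometrically connected \cite[IV, 4.5.13]{EGA}. Apply \ref{local}(ii).
\qed

\begin{corollary}\label{strict}
Let $A$ be a normal noetherian domain whose strict henselizations
$A_\fop^{sh}$ all have trivial affine class group, for instance an excellent
normal domain of dimension two. Then $\ACl B=0$ for every regular homomorphism
$A\ra B$ to a noetherian domain.
\end{corollary}
\proof
For $\foq\subset B$ over $\fop$, apply \ref{hensel} to
$A_\fop^{sh}\ra B_\foq^{sh}$ and use (A). In dimension two the hypothesis holds
by Nagata's theorem, which says that curves on an excellent normal affine
surface have affine complement; see \cite[1.15]{thesis}.
\qed

%===========================================================
\section{Products and power series}

\begin{corollary}\label{product}
Let $X$ be a normal affine variety over a field $k$, and let $Y$ be a smooth
geometrically connected affine variety over $k$.
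Then $\ACl X=0$ if and only if $\ACl(X\times Y)=0$.
\end{corollary}
\proof
A closed point of $Y$ gives a quasi-section of $X\times Y\ra X$.
\qed

\begin{remark}
The last sentence of \cite[Example 3.9]{brenner} proposes a counterexample to
this, and has to be corrected. There $X$ is a normal surface, and the
hypersurface is pulled back from $X\times C$ along a morphism from an affine
variety $Y$ to an elliptic curve $C$. By \cite[Theorem 3.10]{brenner} the
complement of a hypersurface in $X\times C$ is affine over $C$.
Its preimage in $X\times Y$ is therefore affine.
\end{remark}

The next corollary was known in characteristic zero for finitely generated
divisor class groups \cite[Cor.\ 3.1]{brenner}.

\begin{corollary}
Let $X=\Spec A$ be a normal variety over an algebraically closed field $k$,
and let $K$ be an extension field. Then $\ACl X=0$ if and only if
$\ACl X_K=0$.
\end{corollary}
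\proof
A prime of height one in $A\otimes_kK$ is extended from $A\otimes_kR$ for some
smooth subalgebra $R\subseteq K$. By flatness its contraction has height one.
So \ref{product} applies.
\qed

\begin{theorem}\label{powerseries}
Let $A$ be a normal noetherian domain whose completions at all maximal ideals
are normal, for instance an excellent normal domain.
Then $\ACl A=0$ if and only if $\ACl A[[T_1,\ldots,T_n]]=0$.
\end{theorem}
\proof
Write $B=A[[T]]$ with $T=(T_1,\ldots,T_n)$. This is faithfully flat over $A$,
so only ascent is in question. Let $D$ be an effective divisor on $\Spec B$.
The ring $B$ is regular at the primes $(\fop,T)$ with $\fop$ of height at most
one. So $\O(D)$ restricts on $T=0$ to an invertible sheaf on a big open subset
of $\Spec A$. Let $D_0\in\Cl A$ be its class.

Every maximal ideal of $B$ has the form $(\fom,T)$, and the completion there
is $R[[T]]$, where $R$ is the completion of $A_\fom$. By (A) it suffices to
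treat the pull-back $\hat D$ of $D$ to $R[[T]]$.
The map $R\ra R[[T]]$ is regular, since $R$ is excellent. Its closed fiber is
geometrically connected, and $T=0$ is a section $\sigma$.
The class $\Nm_\sigma(\hat D)$ is the pull-back of $D_0$, so its multiples are
coaffine by (C). Apply \ref{local}(i).
\qed

\begin{corollary}\label{stein}
Let $S$ be a normal Stein surface and $M$ a Stein manifold. Then every
analytic hypersurface $H\subset S\times M$ has a Stein complement.
\end{corollary}
\proof
Let $\shI$ be the ideal sheaf of $H$ and let $x=(s,m)\in H$.
The completion of $\O_x$ is a power series ring over the complete normal
two-dimensional ring $\hat\O_{S,s}$. Nagata's theorem, \ref{powerseries} and
descent show that $\Spec\O_x-V(\shI_x)$ is affine.
Hence $1=\sum a_jf_j$, where $a_j\in\shI_x$ and the $f_j$ lie in the stalk of
the coherent sheaf $\mathcal{H}om(\shI^n,\O)$ for some $n$.
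By Cartan's Theorem A we may take the $f_j$ to be global sections.
They are holomorphic off $H$, and along any sequence outside $H$ converging to
$x$ one of them is unbounded.
Sequences without accumulation point in $S\times M$ are handled by functions
on this Stein space. So the complement of $H$ is holomorphically convex.
It is also holomorphically separable, hence Stein.
\qed

%===========================================================
\section{Examples}

The two hypotheses on the fibers in \ref{main} are needed.
For connectedness see the complexification in \cite[Example 2.16]{brenner}.
For regularity take the projection $X\times X\ra X$, where $X$ is the cone
over an elliptic curve \cite[Example 3.9]{brenner}.
We turn to the remaining features of our statements.

\medskip
{\it The quasi-section}

\begin{proposition}\label{noquasi}
The ring $A=\CC[x_1,\ldots,x_4]/(x_1x_2-x_3x_4+x_3^3+x_4^3)$ is factorial.
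There is a smooth faithfully flat $A$-algebra $B$ with geometrically connected
fibers such that $\ACl B\neq0$.
\end{proposition}
\proof
The element $x_1$ is prime in $A$ and $A_{x_1}$ is factorial, so $A$ is
factorial. Write $q_0=x_1x_2-x_3x_4$ and $c=x_3^3+x_4^3$, and put $X=\Spec A$.
Let $P$ be the affine space of linear maps $\lambda$ from $\CC^4$ to the space
of quadratic forms on $\CC^4$ such that $\lambda(x)(x)=c(x)$ identically.
For $x\neq0$, the map $\lambda\mapsto\lambda(x)$ sends $P$ onto the space of
quadratic forms $q$ with $q(x)=c(x)$; this is clear in coordinates where $x$
is a basis vector. Set
$$V'=\{(x,\lambda,g)\in\AA^4\times P\times{\rm GL}_4:\
q_0+\lambda(x)=q_0\circ g,\ \det g\neq-1\}\,.$$
The map $g\mapsto q_0\circ g$ is smooth, so $V'$ is smooth over $\AA^4$.
Let $V=\Spec B$ be the preimage of $X$. It is the hypersurface $q_0(gx)=0$ in
$V'$.

The fiber $V_0$ over the origin is $P\times{\rm SO}(q_0)$.
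The fiber over a geometric point $x\neq0$ of $X$ is an affine bundle over a
non-empty open subset of $\{g:q_0(gx)=0\}$. The latter is a bundle with
irreducible fibers over the punctured quadric cone. So all fibers are
geometrically irreducible.

The subsets $H_1=\{(gx)_1=(gx)_3=0\}$ and $H_2=\{(gx)_2=(gx)_4=0\}$ of $V'$
lie in $V$. Being defined in $V'$ by two equations, their components have
codimension at most one in $V$. But $H_1\cap H_2=V_0$ has codimension three in
$V$. So they are hypersurfaces, and by (B), applied on $H_2$, the set $V-H_1$
is not affine.
\qed

\medskip
{\it The group itself}

\smallskip
\noindent
Let $E_1,E_2$ be non-isogenous complex elliptic curves with origins $o_1,o_2$.
Let $X$ be the normal affine cone over $Y=E_1\times E_2$ with respect to
$H=(3o_1,3o_2)$. Let $C$ be a point or a smooth affine curve, with function
field $K$, and put $G_i=E_i(K)/{\rm torsion}$.

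\begin{proposition}\label{changes}
We have $\ACl(X\times C)\cong\ZZ\oplus G_1\oplus G_2$. In particular:
\begin{enumerate}
\item
$\ACl X$ is uncountable, and the pull-back of a numerically trivial
non-torsion class on $Y$ is not affine trivial.
\item
For $C=E_1-\{o_1\}$ the groups $\ACl X$ and $\ACl(X\times C)$ are not
isomorphic.
\end{enumerate}
\end{proposition}
\proof
We have $\Cl(X\times C)=\Pic(Y\times C)/\ZZ H$. Classes from $C$ are Cartier
and do not affect coaffineness. Modulo these we get $\Pic Y_K/\ZZ H$, and
$\Pic Y_K=\Pic E_{1,K}\oplus\Pic E_{2,K}$.
Modulo torsion, a class $(L_1,L_2)$ is thus described by
$$(\delta,g_1,g_2)\in\ZZ\oplus G_1\oplus G_2,\qquad
\delta=\deg L_1-\deg L_2,\quad g_i=[L_i-(\deg L_i)o_i]\,.$$

Coaffineness can be tested on a generating system of sections
\cite[Lemma 2.1]{brenner}, hence on cones over effective divisors of
$Y\times C$. If such a divisor has generic class $(L_1,L_2)$, each $L_i$ is
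trivial or of positive degree. If both have positive degree, the divisor is
ample and its cone has affine complement. If both are trivial, it comes from
$C$. If exactly one is trivial, then over $K$ the complement of its cone
contains, as a closed subscheme, the punctured cone over a complete curve.
So it is not affine.

It follows that $(\delta,g_1,g_2)$ is strongly coaffine if and only if
$\delta=0$, or $g_1$ and $g_2$ are both nonzero.
Suppose that this class is affine trivial. If $g_1\neq0$, adding a strongly
coaffine class $(\delta',-g_1,g_2')$ with $g_2'\neq0$ and
$\delta'\neq-\delta$ gives a contradiction. So $g_1=0$, likewise $g_2=0$, and
then $\delta=0$. Conversely, a class with $(\delta,g_1,g_2)=0$ is affine
trivial. This proves the formula and (i).

In (ii) we have $E_1(K)=E_1(\CC)\oplus\operatorname{End}E_1$ and
$E_2(K)=E_2(\CC)$. Modulo their maximal divisible subgroups, $\ACl X$ is $\ZZ$
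and $\ACl(X\times C)$ is $\ZZ\oplus\operatorname{End}E_1$.
\qed

\medskip
{\it Power series over a non-excellent ring}

\smallskip
\noindent
Heitmann \cite{heitmann} proved that a complete noetherian local ring of depth
at least two, in which no nonzero integer is a zero divisor, is the completion
of a factorial noetherian local domain. So there is such a domain $A$ with
$$\hat A=\CC[[x,y,z]]/(xy)\,.$$
As in the work of Danilov \cite{danilov}, we obtain divisor classes on
$A[[T]]$ from formal invertible sheaves on the punctured spectrum.

\begin{theorem}\label{bad}
For this two-dimensional factorial domain, $\ACl A[[T]]\neq0$.
\end{theorem}
\proof
Let $B=A[[T]]$, with completion $\hat B=\hat A[[T]]$, and consider
$$I=(x,z-T)\cap(y,z)\subset\hat B\,.$$
This ideal defines a hypersurface, and it is invertible outside the set
$\Lambda=V(x,y,z(z-T))$ of codimension two.
The open set $D(I)$ is not affine, because $V(I)$ meets the component $y=0$ in
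$V(y,z)\cup V(x,y,z-T)$, which violates (B).

We show that $I\cong M\otimes_B\hat B$ for a finite $B$-module $M$.
Let $a,b\in A$ be a system of parameters. The set $\Lambda$ meets $T=0$ only
in the closed point. So each $I/T^nI$ is invertible on $D(a)\cup D(b)$, and
$I/TI$ is freely generated there by $z$.
Lifting this generator on $D(a)$ and on $D(b)$, we describe these invertible
sheaves by a single transition function $\hat g\in1+T\hat A_{ab}[[T]]$.
From $\hat A=A+(a^j,b^j)\hat A$ for all $j$ we get
$\hat A_{ab}=A_{ab}+\hat A_a+\hat A_b$.
Successive approximation therefore gives $\hat g=g\,g_ag_b$ with
$$g\in1+TA_{ab}[[T]],\qquad g_a\in1+T\hat A_a[[T]],\qquad
g_b\in1+T\hat A_b[[T]]\,.$$
So the invertible sheaves descend, compatibly in $n$, to the punctured spectra
of the rings $B/T^n$.

By formal gluing \cite[Tag 05E5]{stacks}, a module over $B/T^n$ is the same as
a module over $\hat B/T^n$, a quasi-coherent sheaf on the punctured spectrum of
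$B/T^n$, and an isomorphism between their pull-backs.
We obtain $B/T^n$-modules $M_n$ with $M_{n+1}/T^nM_{n+1}=M_n$ and compatible
isomorphisms $M_n\otimes_B\hat B\cong I/T^nI$. They are finite by faithful
flatness. Then $M=\varprojlim M_n$ is a finite $B$-module with
$M/T^nM=M_n$, and $M\otimes_B\hat B\cong I$.

The dual $M^*$ is reflexive of rank one. Suppose that its class is coaffine.
Let $s_0,\ldots,s_r$ generate $M^*$, and let $\Omega$ be the locus where $M^*$
is invertible. By \cite[Lemma 2.1]{brenner} the resulting morphism
$\Omega\ra\PP^r_B$ is affine. The inclusion $I\ra\hat B$ is an element
$\sum c_js_j$ of $M^*\otimes_B\hat B=\Hom(I,\hat B)$.
Its non-vanishing locus in $\Omega\times_B\hat B$ is the preimage of the
non-vanishing locus of a linear form on $\PP^r_{\hat B}$, hence affine.
This locus agrees with $D(I)$ outside $\Lambda$. By (B) it equals $D(I)$,
a contradiction.
\qed

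\begin{problem}
Does \ref{powerseries} remain true if the completions of $A$ are only assumed
to be domains?
\end{problem}

%===========================================================
\end{document}
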